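# Bistatic sensing and communication under logarithmic loss: a sharp e/(e−1) theorem for all finite channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Yu, Li, Shi, Ge and Tong bounded the capacity–distortion function of bistatic integrated sensing and communication under symbol-wise and sequence-wise logarithmic loss. They showed that their bounds meet under degradedness assumptions. We prove a new converse for both losses and a new achievability bound for the sequence-wise loss. The resulting single-letter bounds are within a factor $e/(e-1)$ of each other for every finite channel. We construct channels on which capacity exceeds superposition coding by a factor arbitrarily close to $e/(e-1)$, even when superposition coding is applied to blocks of any prescribed length. We also determine both functions exactly for two classes that together contain all degraded channels. This solves the open sequence-wise binary and Gaussian cases and shows that the two losses give different functions.

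## 1. Model and previous results

We use the model of [1]. Alphabets are finite unless stated otherwise, and logarithms are binary. A memoryless channel $p(s)p(y,b|x,s)$ has input $X$, state $S$, communication output $Y$ and sensing output $B$. (In [1], $Y=Y_1$ and $B=Y_2$.) Put $Z=(B,S)$. We write $Y_A=(Y_t)_{t\in A}$ and $B_{\setminus t}=(B_i)_{i\ne t}$.

A uniform message is encoded into $X^n$ and decoded from $Y^n$. The sensing receiver sees only $B^n$. Its optimal expected logarithmic losses are
$$D^{(n)}_{\rm sym}=\frac1n\sum_{t=1}^nH(S_t|B^n),\qquad D^{(n)}_{\rm seq}=\frac1nH(S^n|B^n).$$
For $\star\in\{{\rm sym},{\rm seq}\}$, let $C_\star(D)$ be the largest rate achievable with vanishing error probability and $\limsup D^{(n)}_\star\le D$. We assume $D\ge D_{\min}:=\min_xH(S|B,X=x)$. Clearly $C_{\rm sym}\le C_{\rm seq}$. Only the marginals $p(y|x)$ and $p(z|x)$ matter, so we take $Y$ and $Z$ conditionally independent given $X$.

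Auxiliary variables always satisfy the Markov chain $U-X-(Y,Z)$. Call $U$ *admissible* if $H(S|U,B)\le D$. If some $U$ is admissible, so is $U=X$. Define
$$J_{\rm sym}(U)=I(U;B)+I(X;Y|U),\qquad L_{\rm sym}(D)=\max\min\{I(X;Y),J_{\rm sym}(U)\},$$
where the maximum is over all $p_{UX}$ with $U$ admissible.

**Chen et al. [1, Theorems 1 and 2]** prove $L_{\rm sym}\le C_\star\le\overline C_\star$ for both losses. Here
$$\overline C_{\rm sym}(D)=\max\min\{I(X;Y),\ J_{\rm sym}(U),\ I(U,U';B)+I(X;Y,B|U,U')\}\tag{1}$$
subject to $H(S|U,U',B)\le D$. The bound $\overline C_{\rm seq}$ has $(Y,B,S)$ in place of $(Y,B)$ in the last term. They show that the bounds meet in two cases:

- $Y$ is degraded with respect to $B$.
- $B$ is degraded with respect to $Y$. For the sequence-wise loss they also require $p(y,b,s|x)=p(y|x)p(b|y,s)p(s)$.

They leave open the non-degraded case, the intermediate-noise regime of their binary (sequence-wise) and Gaussian examples, and whether $C_{\rm sym}$ and $C_{\rm seq}$ can differ.

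**Jiao et al. [2]** introduced the superposition bound for bounded per-letter distortion measures. They also gave a multi-letter formula, genie-aided upper bounds, and the solution for degraded channels.

**Peng, Yu, Chen and Chen [3]** recently gave further general bounds. They proved superposition coding optimal for products of degraded channels with mixed directions under additive per-letter distortion, and for vector Gaussian channels under squared error.

To my knowledge, no channel was known on which the superposition bound is not tight, and no factor-$e/(e-1)$ converse was known.

## 2. New results

Define
$$J_{\rm seq}(U)=J_{\rm sym}(U)+D-H(S|U,B).$$
With maxima over all $p_{UX}$ with $U$ admissible, put
$$L_\star(D)=\max\min\{I(X;Y),\,J_\star(U)\},$$
$$\widehat C_\star(D)=\max\min\Big\{I(X;Y),\ J_\star(U)+\frac{J_\star(X)}{e-1}\Big\}.$$
By the support lemma, $|\mathcal U|\le|\mathcal X|+1$ suffices: preserve $p_X$, $I(X;Y|U)-I(X;B|U)$ and $H(S|U,B)$.

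**Theorem 1 (all channels).** For every finite channel, every $D\ge D_{\min}$ and both losses,
$$L_\star(D)\le C_\star(D)\le\widehat C_\star(D)\le\frac e{e-1}L_\star(D).$$

The inequality $L_{\rm sym}\le C_{\rm sym}$ is from [1]. The rest is new.

Let $L^{(\ell)}(D)$ be $1/\ell$ times $L_{\rm seq}(\ell D)$ computed for the $\ell$-fold product channel. Product distributions give $L^{(\ell)}\ge L_{\rm seq}\ge L_{\rm sym}$.

**Theorem 2 (sharpness).** For every $\ell\ge1$ and $\eta>0$ there are a finite channel and a level $D$ with $L^{(\ell)}(D)>0$ and
$$C_{\rm sym}(D)\ge\Big(\frac e{e-1}-\eta\Big)L^{(\ell)}(D).$$

Thus, for both losses, the supremum of $C_\star/L_\star$ is exactly $e/(e-1)$, and no fixed number of letters reduces it.

**Theorem 3 (exact cases).** $C_\star=L_\star$ for both losses under either of these conditions:

- **(a)** $Y$ is less noisy than $B$: $I(U;Y)\ge I(U;B)$ for all $p_{UX}$.
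- **(b)** $Z$ is more capable than $Y$: $I(X;B,S)\ge I(X;Y)$ for all $p_X$.

This covers degradedness in either direction, with no extra factorization. Condition (b) also holds for an arbitrary communication channel whenever $(B,S)$ determines $X$.

**Corollary 4.** Let $Y=X+W_1$ and $B=X+W_2+S$, with independent noises and state, and let $D\ge D_{\min}$.

1. Over $\mathbb F_2$, let $W_1,W_2,S$ be Bernoulli with parameters $\beta_1,\beta_2,\beta_S\in(0,\frac12)$, where $\beta_1\ge\beta_2$. Then
$$C_{\rm seq}(D)=\min\{1-H_b(\beta_1),\ 1-H_b(\beta_2)-H_b(\beta_S)+D\}.$$
If $\beta_2<\beta_1<\beta_2*\beta_S$, then $C_{\rm seq}(D)>C_{\rm sym}(D)$ for all $D_{\min}<D<H_b(\beta_S)$. Here $H_b$ is binary entropy and $*$ is binary convolution.

2. Over $\mathbb R$, let $W_1,W_2,S$ be centered Gaussian with variances $N_1,N_2,N_S>0$, where $N_1\ge N_2$. Use differential entropy and average power $P$, so that $D_{\min}=\frac12\log\frac{2\pi eN_2N_S}{N_2+N_S}$. Then
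$$C_{\rm seq}(D,P)=\min\Big\{\frac12\log\Big(1+\frac P{N_1}\Big),\ D+\frac12\log\frac{P+N_2+N_S}{2\pi eN_2N_S}\Big\}.$$

Section 7 gives an eight-input channel on which $C_\star>L_\star$, and channels on which $\widehat C_\star<\overline C_\star$. On other channels $\overline C_\star$ may be the smaller upper bound. We do not obtain an exact formula for every channel, or a closed form for the symbol-wise Gaussian problem.

## 3. Achievability

Fix an admissible $U$ and a rate $R<\min\{I(X;Y),J_\star(U)\}$, or $R=0$. Let $\delta=D-H(S|U,B)$ for the sequence-wise loss and $\delta=0$ for the symbol-wise loss. Split $R=R_0+R_1+R_2$ so that
$$R_0\le\delta,\qquad R_1<I(U;B),\qquad R_2<I(X;Y|U).$$
A layer of rate zero carries no message and needs no constraint.

Draw a superposition codebook $\mathcal C$ with cloud centers $U^n(m_0,m_1)$ and satellites $X^n(m_0,m_1,m_2)$. By the standard packing analysis [4, Section 5.3], with vanishing average error:

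- the whole message is decodable from $Y^n$, since $R<I(X;Y)$ and $R_2<I(X;Y|U)$;
- $M_1$ is decodable from $(B^n,M_0)$, since $R_1<I(U;B)$.

The sensing receiver is not given $M_0$. Nevertheless, Fano's inequality gives $H(M_0,M_1|B^n,\mathcal C)\le n\delta+o(n)$. Averaged over $\mathcal C$, the transmitted $(U^n,S^n,B^n)$ is i.i.d. Hence
$$H(S^n|B^n,\mathcal C)\le H(M_0,M_1|B^n,\mathcal C)+H(S^n|U^n,B^n)\le nD+o(n).$$
For the symbol-wise loss $R_0=0$, so $U^n$ is decodable from $B^n$. Uniformly in $t$,
$$H(S_t|B^n,\mathcal C)\le H(S|U,B)+H(U_t|B^n,\mathcal C)\le D+o(1).$$

In both cases the distortion of the random codebook is nonnegative with mean at most $D+o(1)$. Fix $\varepsilon>0$. By Markov's inequality, the distortion is at most $D+\varepsilon$ with probability bounded away from zero, while the error is at most $\varepsilon$ with probability tending to one. Some codebook has both properties. Thus $C_\star\ge L_\star$. ∎

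We also need the following fact (compare [2, Theorem 1]). For any $n$ and any law of $X^n$,
$$D^{(n)}_{\rm sym}\le D\quad\Longrightarrow\quad C_{\rm sym}(D)\ge\tfrac1nI(X^n;Y^n).\tag{2}$$
To prove it, draw a random code from i.i.d. blocks with this law. Bound the conditional entropy of each state by conditioning only on the sensing outputs of its own block. Then select a codebook as above.

## 4. The converse

### 4.1 Reduction

For any channel output $T$, write
$$\Delta_T(U)=I(X;Y|U)-I(X;T|U).$$
From now on, $T=B$ for the symbol-wise loss and $T=Z$ for the sequence-wise loss. Let $c=H(S|X,B)$. Then
$$J_{\rm sym}(X)=I(X;B),\qquad J_{\rm seq}(X)=I(X;B)+D-c.$$
Since $I(X;Z|U)=I(X;B|U)+H(S|U,B)-c$, for both losses
$$J_\star(U)=J_\star(X)+\Delta_T(U).\tag{3}$$

Fix any law of $X^n$ with $D_\star^{(n)}\le D$, and put $R=I(X^n;Y^n)/n$. It suffices to bound this $R$. Fano's inequality then bounds the rate of a code. The vanishing slack in $D$ is harmless, because $L_\star$ and $\widehat C_\star$ are upper semicontinuous by the cardinality bound and compactness.

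Let $Q$ be uniform on $[n]$ and independent of everything else, and set $(X,Y,Z)=(X_Q,Y_Q,Z_Q)$. Memorylessness gives
$$R\le I(X;Y),\qquad I(X^n;T^n)\le nJ_\star(X).\tag{4}$$
For $T=Z$, the second inequality uses $I(X^n;Z^n)=I(X^n;B^n)+H(S^n|B^n)-nc$.

### 4.2 An interpolation inequality

We reveal the communication outputs gradually to a receiver that already has $T^n$. Differentiating in an erasure probability is familiar from area theorems [5]. The integrating factor is the one used in the continuous greedy analysis [6].

**Lemma 5.** There is an admissible $U$ such that
$$R\le\frac e{e-1}\cdot\frac{I(X^n;T^n)}n+\Delta_T(U).$$

*Proof.* Let $\mathbb E_s$ denote averaging over a set $A\subseteq[n]$ that contains each index independently with probability $s$. Define
$$\phi(s)=\mathbb E_sI(X^n;Y_A),\qquad\psi(s)=\mathbb E_sI(X^n;T^n,Y_A).$$
Also define $U_{t,A}=(T_{\setminus t},Y_{A\setminus\{t\}})$ and
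$$F(s)=\sum_t\mathbb E_s\big[I(X_t;Y_t|U_{t,A})-I(X_t;T_t|U_{t,A})\big].$$

First, conditioning reduces entropy, so
$$\phi(s)\ge\mathbb E_s\sum_{t\in A}\big[H(Y_t|Y^{t-1})-H(Y_t|X_t)\big]=snR.\tag{5}$$

Second, every set function $G$ satisfies $\frac d{ds}\mathbb E_sG(A)=\sum_t\mathbb E_s[G(A\cup\{t\})-G(A\setminus\{t\})]$. Therefore
$$\psi'(s)=\sum_t\mathbb E_sI(X_t;Y_t|T_t,U_{t,A})=F(s)+\sum_t\mathbb E_sI(X_t;T_t|Y_t,U_{t,A}).\tag{6}$$
The second equality expands $I(X_t;Y_t,T_t|U_{t,A})$ in both orders.

Third, for every $A$, conditional independence of $Y$ and $T$ given $X$ yields
$$\begin{aligned}\sum_tI(X_t;T_t|Y_t,U_{t,A})&=\sum_t\big[H(T_t|T_{\setminus t},Y_{A\cup\{t\}})-H(T_t|X_t)\big]\\&\le\sum_t\big[H(T_t|T^{t-1},Y_A)-H(T_t|X_t)\big]\\&=I(X^n;T^n|Y_A).\end{aligned}$$
The average of the last expression is $\psi(s)-\phi(s)$. With (5) and (6), this gives
$$\psi'(s)-\psi(s)\le F(s)-snR.$$
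Multiply by $e^{-s}$ and integrate over $[0,1]$. We have $\psi(0)=I(X^n;T^n)$, $\psi(1)\ge nR$ and $\int_0^1se^{-s}ds=1-2/e$. Hence
$$(1-e^{-1})\,nR\le I(X^n;T^n)+\int_0^1e^{-s}F(s)\,ds.\tag{7}$$

Independently of all other variables, draw $s$ with density $e^{-s}/(1-e^{-1})$ on $[0,1]$, and then draw $A$ with parameter $s$. Put $U=(Q,A,U_{Q,A})$. The variable $U_{t,A}$ contains no output from time $t$, so $U-X-(Y,Z)$ is a Markov chain. The integral in (7) equals $(1-e^{-1})n\Delta_T(U)$, which gives the stated inequality.

Finally,
$$H(S|U,B)\le\frac1n\sum_tH(S_t|B_t,T_{\setminus t})\le D^{(n)}_\star.$$
For $T=B$ the last step is an equality. For $T=Z$ it follows from $\sum_tH(S_t|B^n,S_{\setminus t})\le H(S^n|B^n)$. So $U$ is admissible. ∎

### 4.3 Proof of Theorem 1

Lemma 5, (3) and (4) give $R\le I(X;Y)$ and $R\le J_\star(U)+J_\star(X)/(e-1)$. Thus $C_\star\le\widehat C_\star$.

Now take a maximizer in $\widehat C_\star(D)$. If $I(X;Y)\le L_\star(D)$, then $\widehat C_\star(D)\le L_\star(D)$. Otherwise, since $U$ and $X$ are both admissible, the definition of $L_\star$ forces $J_\star(U)\le L_\star(D)$ and $J_\star(X)\le L_\star(D)$. Hence $\widehat C_\star(D)\le\frac e{e-1}L_\star(D)$. ∎

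**Remark.** In Lemma 5, the pair $(U,B)$ determines $Q$ and all of $B^n$. The symbol-wise converse and the factor $e/(e-1)$ therefore hold for every bounded per-letter distortion measure, the setting of [2, 3]. One only replaces $H(S|U,B)$ by the Bayes risk of estimating $S$ from $(U,B)$.

## 5. Sharpness: proof of Theorem 2

The input will be a matrix $X$. The communication receiver occasionally sees a random product $Xw$, and the sensing receiver usually sees a random linear hash of $X$. For codes on few letters, the distortion constraint forces the communication output to be almost no more informative than the hash. A long repetition code avoids this restriction.

### 5.1 A rank-sensitive hash

Fix positive integers $k,q,m$. For $0\le r\le k$, define the integers
$$\alpha=m(k+1)^k,\qquad a=q\alpha,\qquad\rho(r)=\alpha\Big[1-\Big(\frac k{k+1}\Big)^r\Big],\qquad g(r)=ar-kq\rho(r).$$
The binomial theorem gives
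$$\rho(r)=\sum_{j=1}^kmk^{k-j}\Big[\binom kj-\binom{k-r}j\Big].\tag{8}$$
Since $k[\rho(r)-\rho(r-1)]=\alpha-\rho(r)$, we also have
$$g(r)-g(r-1)=q\rho(r)\ge0\qquad(1\le r\le k).\tag{9}$$

Let $E=\mathbb F_2^k$, and let $N$ be the number of its subspaces. The input alphabet is $\mathcal X=\mathbb F_2^{a\times k}$. For a subspace $V\subseteq E$, let $\mathcal X_V$ be the space of matrices with all rows in $V$. Write $x\bmod V$ for the coset $x+\mathcal X_V$, and $\rho_V=\rho(\dim V)$.

**Lemma 6.** There are a random linear map $\Gamma:\mathcal X\to\mathbb F_2^{\rho(k)}$ and fixed subspaces $I_V$ of dimension $\rho_V$ with these properties. Always $\Gamma\mathcal X_V\subseteq I_V$. If $x$ has row space exactly $V$, then $\Gamma x$ is uniform on $I_V$.

*Proof.* Let $\Lambda^jE$ be the $j$th exterior power of $E$, and let $x_1,\dots,x_a$ be the rows of $x$. For each $1\le j\le k$, let $\Gamma$ contain $mk^{k-j}$ independent components of the form
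$$x\longmapsto\sum_{i=1}^a\omega_i\wedge x_i\in\Lambda^jE,$$
where the $\omega_i$ are independent and uniform in $\Lambda^{j-1}E$.

Suppose $x$ has row space $V$ of dimension $r$. A component is then a linear function of $(\omega_i)$ with image $\Lambda^{j-1}E\wedge V$, so it is uniform on that image. Extending a basis of $V$ to a basis of $E$ shows that the image has dimension $\binom kj-\binom{k-r}j$.

Let $I_V$ be the direct sum of these images. It has dimension $\rho_V$ by (8), and $V'\subseteq V$ implies $I_{V'}\subseteq I_V$. ∎

The exterior powers and their multiplicities resemble those in cascade and moulin regenerating codes [7, 8], which guided this construction.

### 5.2 Two entropy estimates

A *probe* consists of a uniformly chosen subspace $V$, a uniform column vector $w\in\mathbb F_2^k$, and a uniform binary matrix $\Phi$ of size $q\rho_V\times a$. Probes and hashes are drawn independently of $(U,X)$. Put
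$$\Pi=(V,\,w,\,\Phi,\,X\bmod V,\,\Phi Xw),\qquad\kappa(U)=H(Xw\,|\,U,\Pi).$$

**Lemma 7.** For every joint law of $(U,X)$,
$$H(Xw|w,U)\le qH(\Gamma X|\Gamma,U)+N\kappa(U)+2\log N.$$

*Proof.* By averaging, it suffices to treat constant $U$. Let $p$ be the law of $X$, and put $p_V(x)=p(x+\mathcal X_V)$. Let $V^*(x)$ maximize $p_V(x)2^{-q\rho_V}$, and write $V^*=V^*(X)$.

Let $\bar\Gamma$ consist of $q$ independent copies of $\Gamma$. Fix $x$, and group the matrices $x'$ by the row space of $x-x'$. Lemma 6 gives
$$\mathbb E\,p\{x':\bar\Gamma x'=\bar\Gamma x\}\le\sum_Vp_V(x)2^{-q\rho_V}\le N\,p_{V^*(x)}(x)\,2^{-q\rho_{V^*(x)}}.$$
By subadditivity and Jensen's inequality,
$$qH(\Gamma X|\Gamma)\ge H(\bar\Gamma X|\bar\Gamma)\ge\mathbb E[-\log p_{V^*}(X)]+q\,\mathbb E\rho_{V^*}-\log N.$$
Each $p_V$ is a probability mass function on cosets. Cross-entropy is at least entropy, conditionally on each value of $V^*$. Therefore
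$$qH(\Gamma X|\Gamma)\ge H(X\bmod V^*\,|\,V^*)+q\,\mathbb E\rho_{V^*}-\log N.\tag{10}$$

Next draw an independent probe matrix $\Phi_V$ for each $V$. Condition on $w$ and these matrices, and apply the chain rule to $V^*$, $X\bmod V^*$, $\Phi_{V^*}Xw$ and $Xw$, in that order. This gives
$$\begin{aligned}H(Xw|w)\le{}&\log N+H(X\bmod V^*\,|\,V^*)+q\,\mathbb E\rho_{V^*}\\&+\sum_V\Pr(V^*=V)\,H(Xw\,|\,w,\Phi_V,X\bmod V,\Phi_VXw,V^*=V).\end{aligned}$$
Conditioning on $V^*$ reduces entropy, so the term indexed by $V$ is at most $H(Xw|w,\Phi_V,X\bmod V,\Phi_VXw)$. These quantities sum to $N\kappa(U)$. Now apply (10). ∎

**Lemma 8.** If $U=(\Gamma_i,\Gamma_iX)_{i=1}^{kq}$ consists of $kq$ independent hashes of $X$, then $\kappa(U)\le\log(N+1)$.

*Proof.* Let $K_V=\{x\in\mathcal X_V:\Gamma_ix=0\text{ for all }i\}$ and $r=\dim V$. Each hash maps $\mathcal X_V$ into $I_V$, so
$$\dim K_V\ge ar-kq\rho(r)=g(r)\quad\text{always}.\tag{11}$$
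Grouping matrices by row space, and using Lemma 6 and (9),
$$\mathbb E|K_V|\le\sum_{V'\subseteq V}2^{g(\dim V')}\le N2^{g(r)}.$$

Fix $V$ and $w$. If $w$ annihilates $V$, then $K_Vw=\{0\}$. Otherwise the kernel of $x\mapsto xw$ on $K_V$ is $K_{V\cap w^\perp}$, which has dimension at least $g(r-1)$ by (11). In both cases, (9) gives
$$\mathbb E|K_Vw|\le N2^{q\rho(r)}.$$
A fixed nonzero vector lies in $\ker\Phi$ with probability $2^{-q\rho(r)}$. Hence $\mathbb E|K_Vw\cap\ker\Phi|\le N+1$.

Given $(U,\Pi)$, the vector $Xw$ lies in a known coset of $K_Vw\cap\ker\Phi$. Jensen's inequality completes the proof. ∎

### 5.3 The channel

Put $\epsilon=1/(ak)$. Each channel use and each receiver has fresh randomness, and each receiver knows which of its two cases occurred.

- With probability $1/q$, $Y=(w,Xw)$ for a uniform $w$. Otherwise $Y$ is erased.
- With probability $1-\epsilon$, $S=0$ and $B=(\Gamma,\Gamma X)$. Otherwise a probe is drawn, $S$ is uniform on $\ker\Phi\subseteq\mathbb F_2^a$, and
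$$B=(V,\,w,\,\Phi,\,X\bmod V,\,Xw+S).$$

The state is independent of the input, as the model requires.

In the probe case, $B$ determines $\Pi$. Given $(U,X,\Pi)$, the vector $Xw+S$ is uniform on the fibre $\Phi^{-1}(\Phi Xw)$, which depends only on $\Pi$. Also, $S$ and $Xw$ determine each other given $B$. Therefore
$$H(S|U,B)=\epsilon\,\kappa(U).\tag{12}$$
Put $b=\rho(k)+1$. Since $\epsilon\log|\mathcal X|=1$, every $p_{UX}$ satisfies
$$I(X;B)\le b,\qquad H(\Gamma X|\Gamma,U)\le I(X;B|U)+1.\tag{13}$$
We take $D=\epsilon[\log(N+1)+q]$.

### 5.4 A lower bound on capacity

Repeat one uniform matrix $n=kq+1$ times. Fix $t$. Except with probability at most $kq\epsilon$, all $kq$ other sensing outputs are hashes. In the exceptional case, $Xw$ still has at most $a$ bits of entropy. By (12) and Lemma 8,
$$H(S_t|B^n)=\epsilon\,\kappa(B_{\setminus t})\le\epsilon[\log(N+1)+kq\epsilon a]=D.$$

The number $\nu$ of unerased communication outputs has mean at least $k$ and variance at most $k+1$. Thus $\mathbb E(k-\nu)^+\le\sqrt{k+1}$.

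Given $\nu$, the annihilator of the $\nu$ observed vectors $w$ has expected size at most $1+2^{k-\nu}$. By Jensen's inequality its expected dimension is at most $1+(k-\nu)^+$. So the span of these vectors has expected dimension at least $k-1-\sqrt{k+1}$.

Each dimension of the span reveals $a$ bits about the matrix. Since $a/n\ge\alpha/(k+1)$, (2) gives
$$C_{\rm sym}(D)\ge\alpha\,\frac{k-1-\sqrt{k+1}}{k+1}.\tag{14}$$

### 5.5 An upper bound on $\ell$-letter superposition coding

Here $O(1)$ denotes a quantity bounded in terms of $k,q,\ell$ only, and hence independently of $m$.

Let $(U,X^\ell)$ satisfy $H(S^\ell|U,B^\ell)\le\ell D$, and put $U_t=(U,B_{\setminus t})$. Then $H(S_t|U_t,B_t)\le\ell D$, so (12) gives $\kappa(U_t)=O(1)$. By Lemma 7 and (13),
$$\begin{aligned}qI(X_t;Y_t|U)=H(X_tw|w,U)&\le H(X_tw|w,U_t)+I(X^\ell;B_{\setminus t}|U)\\&\le qI(X_t;B_t|U_t)+\ell b+O(1).\end{aligned}$$
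Memorylessness gives $I(X^\ell;Y^\ell|U)\le\sum_tI(X_t;Y_t|U)$. It also gives
$$\sum_tI(X_t;B_t|U_t)=\sum_t\big[H(B_t|U,B_{\setminus t})-H(B_t|X_t)\big]\le I(X^\ell;B^\ell|U).$$
Combining these three inequalities,
$$I(U;B^\ell)+I(X^\ell;Y^\ell|U)\le I(X^\ell;B^\ell)+\frac{\ell^2b}q+O(1).$$
We have $I(X^\ell;B^\ell)\le\ell b$, and the extra term in $J_{\rm seq}$ is at most $\ell D=O(1)$. Hence
$$L^{(\ell)}(D)\le\Big(1+\frac\ell q\Big)\alpha\Big[1-\Big(\frac k{k+1}\Big)^k\Big]+O(1).\tag{15}$$

For $k\ge4$, (14) and Theorem 1 show that $L^{(\ell)}(D)>0$. Let $m\to\infty$, then $q\to\infty$, then $k\to\infty$. The ratio of the right sides of (14) and (15) tends to $1/(1-e^{-1})$. This proves Theorem 2. ∎

## 6. Exact results

### 6.1 Proof of Theorem 3

Only the converse remains. Use the setting of Section 4.1. For any memoryless output $T'$, telescoping $I(X^n;Y^t,(T')_{t+1}^n)$ over $t$ gives the standard identity
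$$R-\tfrac1nI(X^n;(T')^n)=\Delta_{T'}(U),\qquad U=(Q,Y^{Q-1},(T')_{Q+1}^n).\tag{16}$$

**Condition (a).** Take $T'=T$. By (3), (4) and (16), $R\le\min\{I(X;Y),J_\star(U)\}$. It remains to show that $U$ is admissible. We use the replacement argument of [9].

Let $i<t$, and let $\Omega$ be any collection of outputs and states at times other than $i$. Then $(S_t,\Omega)-X_i-(Y_i,B_i)$ is a Markov chain. Applying (a) conditionally on $\Omega$ gives $H(S_t|\Omega,Y_i)\le H(S_t|\Omega,B_i)$. Replacing $Y_1,\dots,Y_{t-1}$ one at a time,
$$H(S_t|B_t,Y^{t-1},T_{t+1}^n)\le H(S_t|B^t,T_{t+1}^n).$$
For either loss, the right sides sum to $nD^{(n)}_\star$. Hence $H(S|U,B)\le D$.

**Condition (b), sequence-wise loss.** Condition (b) gives $\Delta_Z(U)\le0$ for all $U$. By (16) and (4),
$$R\le\min\{I(X;Y),J_{\rm seq}(X)\}.\tag{17}$$
The choice $U=X$ is admissible because $c\le D^{(n)}_{\rm seq}\le D$.

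**Condition (b), symbol-wise loss.** Keep $p_X$ fixed and put $\delta_0=D-c\ge0$. For $\delta\ge0$ define
$$G(\delta)=\max\{\Delta_B(U):I(X;S|U,B)\le\delta\}.$$
This function is nondecreasing, and it is concave by time sharing. The choice $U=X$ and the inequality $\Delta_Z\le0$ give $0\le G(\delta)\le\delta$. Hence there is $\lambda\in[0,1]$ such that
$$G(\delta)\le G(\delta_0)+\lambda(\delta-\delta_0)\quad\text{for all }\delta\ge0.$$
(If $\delta_0=0$, take $\lambda=1$.)

We introduce an auxiliary receiver, in the spirit of [10]. Let $T'$ consist of $B$ and a copy of $S$ that is independently erased with probability $1-\lambda$. For every $U$,
$$\Delta_{T'}(U)=\Delta_B(U)-\lambda I(X;S|U,B)\le G(\delta_0)-\lambda\delta_0.$$
By subadditivity of entropy,
$$I(X^n;(T')^n)=I(X^n;B^n)+\mathbb E_\lambda H(S_A|B^n)-n\lambda c\le nI(X;B)+n\lambda\delta_0.$$
Now (16) gives $R\le I(X;B)+G(\delta_0)$. This equals $J_{\rm sym}(U)$ for a $U$ attaining $G(\delta_0)$. That $U$ is admissible, since $H(S|U,B)=c+I(X;S|U,B)\le D$. Together with $R\le I(X;Y)$, this gives $R\le L_{\rm sym}(D)$. ∎

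### 6.2 Proof of Corollary 4

**Binary case.** The output $Z$ is equivalent to $(X+W_2,S)$, so (b) holds. For every input law,
$$c=D_{\min}=H_b(\beta_2)+H_b(\beta_S)-H_b(\beta_2*\beta_S).$$
The uniform input maximizes both terms of (17), and Section 3 achieves (17) with $U=X$. This gives the formula.

If $\beta_2<\beta_1<\beta_2*\beta_S$, then by [1, Theorem 3], $C_{\rm sym}$ is affine on $[D_{\min},H_b(\beta_S)]$. It has the same endpoint values as our formula, and its slope lies strictly between $0$ and $1$. In the interior it is therefore strictly below both terms of our minimum.

**Gaussian case.** The first term is the capacity of the communication channel. Since $N_1\ge N_2$, data processing gives
$$I(X^n;Y^n)\le I(X^n;B^n,S^n)=h(B^n)+h(S^n|B^n)-h(W_2^n)-h(S^n).$$
The Gaussian maximum-entropy bound on $h(B^n)$ gives the second term.

For achievability, take $R$ below the stated minimum. Split it as $R_0+R_1$ with $R_0\le D-D_{\min}$ and $R_1<\frac12\log(1+\frac P{N_2+N_S})$. Draw an i.i.d. $\mathcal N(0,P)$ codebook indexed by $M=(M_0,M_1)$. With probability tending to one, its average power is $P+o(1)$, $M$ is decodable from $Y^n$, and $M_1$ is decodable from $(B^n,M_0)$. For such a codebook,
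$$h(S^n|B^n)=nD_{\min}+I(M;S^n|B^n)\le nD_{\min}+H(M|B^n)\le nD+o(n).\qquad∎$$

**The ratio between the two capacities is unbounded.** Let $B=X+S$ over $\mathbb F_2$ with $S$ uniform, and let $Y$ be the output of a binary erasure channel of capacity $\eta$. Then (b) holds, $I(X;B)=0$ and $H(S|U,B)=H(X|U)$. For $0\le D\le1$, Theorem 3 gives $C_{\rm sym}(D)=\eta D$ and $C_{\rm seq}(D)=\min\{\eta,D\}$. At $D=\eta$ the ratio is $1/\eta$. In particular, the lower bound of [1] is not within any constant factor of $C_{\rm seq}$.

## 7. A small example

Let $d\ge2$, $0<\epsilon<1$ and $X=(X',X'')\in\mathbb F_2^d\times\mathbb F_2^{d-1}$. Consider this channel:

- $Y=X$ with probability $1/d$, and otherwise $Y$ is erased.
- With probability $1-\epsilon$, $S=0$ and $B=(i,X'_i)$ for a uniform $i\in[d]$. Otherwise $S$ is uniform on $\mathbb F_2^{d-1}$ and $B=(X',X''+S)$.

Here $H(S|U,B)=\epsilon H(X''|U,X')$. At $D=0$, an admissible $U$ therefore satisfies
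$$I(X;Y|U)=\tfrac1dH(X'|U)\le I(X;B|U),$$
by subadditivity. Consequently
$$L_\star(0)\le\max_{p_X}I(X;B)=1+\epsilon(d-1).\tag{18}$$

**Superposition coding already fails with eight inputs.** Let $d=2$. For independent uniform bits $u,v,z$, send the two letters
$$\big((u,v),\,z\big),\qquad\big((z,\,u+v+z),\,u\big).$$
The part $X''$ of either letter is determined by its own $X'$ together with either coordinate of the other letter's $X'$. So the distortion is zero. Each letter determines all three bits, and at least one letter is unerased with probability $3/4$. By (2) and (18), for $\epsilon<1/8$,
$$C_{\rm sym}(0)\ge\tfrac98>1+\epsilon\ge L_\star(0).$$
The same argument applies at zero Hamming distortion.

**The new converse can be strictly stronger than (1).** In (1), take $X$ uniform, $U$ constant and $U'=X''$. The distortion is zero, and the first two terms equal $2-1/d$. The output $B$ always reveals a coordinate of $X'$. So, under any coupling of the two channels, the third term is at least
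$$H(X')-H(X'|Y,B)\ge d-(1-\tfrac1d)(d-1)=2-\tfrac1d.$$
Thus $\overline C_\star(0)\ge2-1/d$, and by (18) the ratio $\overline C_\star/L_\star$ can be arbitrarily close to $2$. For $d=3$ and $\epsilon=0.01$, Theorem 1 gives
$$\widehat C_\star(0)\le1.02\cdot\frac e{e-1}<1.62<\frac53\le\overline C_\star(0).$$

## References

1. J. Chen, L. Yu, Y. Li, W. Shi, Y. Ge and W. Tong, "On the fundamental limits of integrated sensing and communications under logarithmic loss," arXiv:2502.08502.
2. T. Jiao, K. Wan, Z. Wei, Y. Geng, Y. Li, Z. Yang and G. Caire, "Information-theoretic limits of bistatic integrated sensing and communication," arXiv:2306.06648.
3. D. Peng, L. Yu, P. Chen and J. Chen, "On the fundamental limits of bistatic ISAC over vector channels," arXiv:2610.36351.
4. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
5. A. Ashikhmin, G. Kramer and S. ten Brink, "Extrinsic information transfer functions: model and erasure channel properties," *IEEE Trans. Inf. Theory*, 2004.
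6. G. Calinescu, C. Chekuri, M. Pál and J. Vondrák, "Maximizing a monotone submodular function subject to a matroid constraint," *SIAM J. Comput.*, 2011.
7. M. Elyasi and S. Mohajer, "Cascade codes for distributed storage systems," arXiv:1901.00911.
8. I. Duursma, X. Li and H.-P. Wang, "Multilinear algebra for distributed storage," arXiv:2006.08911.
9. C. Nair and Z. V. Wang, "The capacity region of the three receiver less noisy broadcast channel," *IEEE Trans. Inf. Theory*, 2011.
10. A. Gohari and C. Nair, "Outer bounds for multiuser settings: the auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.
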